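\documentclass[reqno]{amsart}
\usepackage[hmargin=31mm,top=25mm,bottom=25mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Biased random multiplicative functions and their means]{Partial sums of biased random multiplicative functions and their means: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11N37. Secondary: 60F15.}
\keywords{Random multiplicative functions; method of moments; Riemann Hypothesis}

\begin{abstract}
Let $f_\alpha$ be the random multiplicative function on the squarefree integers whose values at the primes are independent signs with mean $-p^{-\alpha}$. Aymone and Sidoravicius showed that the Riemann Hypothesis is equivalent to almost sure square-root cancellation in the partial sums of $f_\alpha$ for every $\alpha>0$. We derive this theorem from Littlewood's criterion by means of one elementary moment inequality, which yields both implications. The argument applies to any bias: above the exponent $1/2$, the partial sums have almost surely the same power growth as their means.
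\end{abstract}

\maketitle

\section{Introduction.}
An arithmetic function $f$ is multiplicative when $f(1)=1$ and $f(ab)=f(a)f(b)$ for all coprime $a,b$. By a \emph{random multiplicative function} we mean a multiplicative $f$ that vanishes off the squarefree integers and whose values at the primes are independent random signs $\pm1$. The signs may have different laws. We call $f$ \emph{unbiased} if all of them have mean zero. For any arithmetic function $h$, put $M_h(x):=\sum_{n\leq x}h(n)$.

Littlewood \cite{little} characterized the Riemann Hypothesis (RH) by square-root cancellation in $M_\mu$, where $\mu$ is the M\"obius function. Wintner \cite{wintner} then proved that an unbiased $f$ has this cancellation almost surely. Much finer bounds are now available in the unbiased case \cite{halasz,ltw,harper,durkan,verreault}.

Aymone and Sidoravicius \cite{as} asked what happens when the signs lean towards $-1$. Their main result is the following.

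\begin{theorem}[{\cite[Theorem 1.1]{as}}]\label{main}
For $\alpha>0$, let $f_\alpha$ be a random multiplicative function with $\EE f_\alpha(p)=-p^{-\alpha}$ at every prime $p$. The following are equivalent:\\
a) RH holds;\\
b) for each $\alpha>0$, almost surely, $M_{f_\alpha}(x)=o(x^{1/2+\epsilon})$ for all $\epsilon>0$.
\end{theorem}

The proof in \cite{as} writes the Dirichlet series of $f_\alpha$ as $\theta(z)/\zeta(z+\alpha)$, and continues the random factor $\theta$ to a zero-free analytic function on $\operatorname{Re}z>1/2$. Most of the work goes into an almost sure bound for $\theta$ on vertical lines. This uses the Marcinkiewicz--Zygmund inequality, Cauchy's formula on random rectangles and Hadamard's three-circles theorem. The bound is combined with Littlewood's estimate for $1/\zeta$, and a convergence theorem for Dirichlet series leads back to the partial sums. A related criterion is proved along the same lines in \cite{aymone}; see also \cite{vertical} for random Dirichlet series on vertical lines.

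We work with the finite sums $M_f(N)$ directly. No random analytic function appears, and the only result we quote in proving Theorem \ref{main} is Littlewood's criterion for $M_\mu$. The probabilistic part is a comparison that has nothing to do with $\zeta$.

\begin{theorem}\label{transfer}
Let $f$ be any random multiplicative function and let $\sigma>1/2$.\\
i) If $\EE M_f(x)\ll x^\sigma$, then almost surely $M_f(x)=o(x^{\sigma+\epsilon})$ for all $\epsilon>0$.\\
ii) If almost surely $M_f(x)\ll x^\sigma$, with a constant that may be random, then $\EE M_f(x)\ll x^\sigma$.
\end{theorem}

Since $\EE f_\alpha(n)=\mu(n)n^{-\alpha}$, Theorem \ref{main} follows from this by partial summation. A proof of RH has recently been announced; see the exposition \cite{banks}. We make no use of it, and we prove both implications of Theorem \ref{main}.

The idea is to write $f$ as the Dirichlet convolution of its mean $m$ with a centered function $g$. Then $M_f(N)$ is a linear form in the variables $g(n)$, with deterministic coefficients $M_m(N/n)$. All cancellation coming from the bias is already contained in these coefficients, so the moments of $M_f(N)$ can be estimated by the triangle inequality. A high moment gives i). The second moment, taken at the points where $|M_m(N)|/N^\sigma$ sets a record, gives ii).

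Several ingredients are borrowed. The convolution is the factorization of \cite[Lemma 2.1]{as}, read on the level of coefficients. Passing from high moments to almost sure bounds is standard for unbiased $f$ \cite{halasz,ltw}, and Lemma \ref{moment} is a crude substitute for Bonami's inequality \cite{bonami}, which is used for that purpose. The last step in the proof of ii) is the Paley--Zygmund argument. What we add is inequality \eqref{key} and its use in both directions.

Section \ref{prelim} fixes notation and constructs $g$. Section \ref{bounding} contains the moment inequality, and Section \ref{proofs} deduces the two theorems. Section \ref{concluding}, on which the proofs do not depend, applies the method to a convergence question raised in \cite{as}.

\section{Preliminaries.}\label{prelim}
\noindent\textit{Notation from Number Theory.} The letter $p$ denotes a prime, $N$ a positive integer, and $\ast$ Dirichlet convolution. Littlewood's criterion (\cite{little}; \cite[Theorem 14.25(C)]{tit}) reads
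\begin{equation}\label{littlewood}
\text{RH}\iff M_\mu(x)\ll_\sigma x^{\sigma}\ \text{ for every }\sigma>1/2.
\end{equation}

\noindent\textit{Notation from Probability Theory.} We abbreviate ``almost surely'' to \textit{a.s.} Given a random multiplicative function $f$, set $m(n):=\EE f(n)$, so that $M_m(x)=\EE M_f(x)$. By independence, $m$ is multiplicative. It vanishes off the squarefree integers and satisfies $|m|\leq1$. Let $g$ be the multiplicative function defined by
$$g(p):=f(p)-m(p),\qquad g(p^j):=-m(p)\,g(p^{j-1})\quad(j\geq2).$$
We shall use three of its properties, all clear from the definition:
\begin{equation}\label{props}
g(p^j)\text{ is a function of }f(p),\qquad |g(p^j)|\leq2,\qquad \EE g(p)=0.
\end{equation}

\begin{lemma}\label{conv}
We have $f=g\ast m$. Consequently,
\begin{equation}\label{linear}
M_f(N)=\sum_{n\leq N}g(n)\,M_m(N/n).
\end{equation}
\end{lemma}
\begin{proof}
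Both $f$ and $g\ast m$ are multiplicative, and $(g\ast m)(p^j)=g(p^j)+m(p)g(p^{j-1})$ equals $f(p)$ for $j=1$ and $0$ for $j\geq2$.
\end{proof}

\section{Bounding moments of the partial sums.}\label{bounding}
\begin{lemma}\label{moment}
Let $\sigma>1/2$ and let $q$ be a positive even integer. There is a constant $K=K(q,\sigma)$ such that, for all $N$ and all real numbers $a_1,\dots,a_N$ with $|a_n|\leq Bn^{-\sigma}$,
$$\EE\bigg(\sum_{n\leq N}a_ng(n)\bigg)^q\leq KB^q.$$
\end{lemma}
\begin{proof}
Expanding the power, we see that the left side is at most $B^q$ times
$$\sum_{n_1,\dots,n_q\geq1}\frac{\big|\EE[g(n_1)\cdots g(n_q)]\big|}{(n_1\cdots n_q)^\sigma}
=\prod_p\ \sum_{j_1,\dots,j_q\geq0}\frac{\big|\EE[g(p^{j_1})\cdots g(p^{j_q})]\big|}{p^{(j_1+\dots+j_q)\sigma}}.$$
This identity between non-negative series holds because $g$ is multiplicative and its values at powers of distinct primes are independent.

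Fix $p$ and sort the terms of the inner sum by $r=j_1+\dots+j_q$. The term with $r=0$ is $1$. The terms with $r=1$ vanish, since $\EE g(p)=0$. For each $r\geq2$ there are at most $(r+1)^q$ terms, and by \eqref{props} each is at most $2^qp^{-r\sigma}$. So the inner sum is at most
$$1+\frac{C}{p^{2\sigma}},\qquad\text{where}\quad C:=2^q\sum_{r\geq2}\frac{(r+1)^q}{2^{(r-2)\sigma}}<\infty.$$
We may take $K=\prod_p(1+Cp^{-2\sigma})$, which is finite because $2\sigma>1$.
\end{proof}

\begin{corollary}
With $\sigma$, $q$ and $K$ as above, put $H(N):=\max_{1\leq k\leq N}|M_m(k)|/k^\sigma$. Then
\begin{equation}\label{key}
\EE\big[M_f(N)^q\big]\leq K\big(H(N)N^\sigma\big)^q.
\end{equation}
\end{corollary}
\begin{proof}
For $n\leq N$ we have $|M_m(N/n)|=|M_m(\lfloor N/n\rfloor)|\leq H(N)N^\sigma n^{-\sigma}$. Apply Lemma \ref{moment} to the sum \eqref{linear}.
\end{proof}

\section{Proofs of the main results.}\label{proofs}
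Partial sums change only at the integers, so it is enough to consider $x=N$.

\subsection{(Theorem \ref{transfer})}
\begin{proof}[Proof of i)]
By hypothesis $H$ is bounded. Given $\epsilon>0$, choose an even $q\geq2/\epsilon$. By \eqref{key},
$$\EE\sum_{N=1}^\infty\bigg(\frac{M_f(N)}{N^{\sigma+\epsilon}}\bigg)^q\ll\sum_{N=1}^\infty\frac1{N^2}<\infty.$$
Hence the random series converges \textit{a.s.}, and its terms tend to zero. Taking $\epsilon=1,\frac12,\frac13,\dots$ gives the conclusion for all $\epsilon>0$ on a single event of probability one.
\end{proof}

\begin{proof}[Proof of ii)]
Suppose that $H(N)\to\infty$. Then infinitely many $N$ are records, meaning that $|M_m(N)|=H(N)N^\sigma$. For these $N$ put $Y_N:=M_f(N)/M_m(N)$; the denominator is not zero, since $H(N)\geq H(1)=1$. We have $\EE Y_N=1$, and \eqref{key} with $q=2$ gives $\EE Y_N^2\leq K$. By the Cauchy--Schwarz inequality,
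$$1=\EE Y_N\leq\frac12+\sqrt{K\,\PP(Y_N>1/2)}.$$
But the hypothesis gives $|Y_N|\ll1/H(N)\to0$ \textit{a.s.}, so $\PP(Y_N>1/2)\to0$ along the records. This is a contradiction. Therefore the non-decreasing function $H$ is bounded.
\end{proof}

\subsection{(Theorem \ref{main})}
\begin{proof}
For $f=f_\alpha$ we have $m(n)=\mu(n)n^{-\alpha}$. Summation by parts, with the monotone weights $n^{-\alpha}$ and $n^\alpha$ respectively, gives
\begin{equation}\label{abel}
|M_m(N)|\leq\max_{k\leq N}|M_\mu(k)|,\qquad |M_\mu(N)|\leq2N^\alpha\max_{k\leq N}|M_m(k)|.
\end{equation}

Assume a) and fix $\alpha>0$. By \eqref{littlewood} and the first inequality in \eqref{abel}, $M_m(N)\ll N^\sigma$ for every $\sigma>1/2$. Theorem \ref{transfer} i), applied with $\sigma=\frac12+\frac1j$ for each $j\in\NN$, gives b).

Assume b) and fix $\alpha>0$. Theorem \ref{transfer} ii), applied with $\sigma=\frac12+\alpha$, gives $M_m(N)\ll N^{1/2+\alpha}$. By the second inequality in \eqref{abel}, $M_\mu(N)\ll N^{1/2+2\alpha}$. As $\alpha>0$ is arbitrary, \eqref{littlewood} gives a).
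\end{proof}

\section{Concluding Remarks.}\label{concluding}
\noindent\textit{On Theorem \ref{transfer}.}

For unbiased $f$ we have $M_m(x)=1$, and part i) is Wintner's upper bound. The same example shows that i) fails for $\sigma<1/2$, because Wintner also proved that \textit{a.s.} $M_f(x)$ is not $O(x^{1/2-\epsilon})$ for any $\epsilon>0$. If $|\EE f(p)|\leq p^{-\alpha}$ for all $p$, with $0<\alpha<1/2$, then trivially $M_m(x)\ll x^{1-\alpha}$, and i) recovers the upper bound in \cite[Theorem 1.5]{as}.

\medskip
\noindent\textit{Convergence on the line $\operatorname{Re}z=1-\alpha$.}

Aymone and Sidoravicius ask whether $\sum_nf_\alpha(n)n^{-(1-\alpha)}$ converges \textit{a.s.} when $0<\alpha<1/2$. They prove this for $\alpha<1/3$, using the Vinogradov--Korobov region \cite[Proposition 5.1]{as}. The full range would follow from RH, by Theorem \ref{main}. In fact the classical estimate
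\begin{equation}\label{pnt}
M_\mu(x)\ll x\exp\big(-c_0\sqrt{\log x}\big),
\end{equation}
valid for some $c_0>0$ \cite[Section 6.2]{mv}, is enough.

\begin{proposition}
For $0<\alpha<1/2$ there is $c>0$ such that, a.s.,
$$M_{f_\alpha}(x)\ll x^{1-\alpha}\exp\big(-c\sqrt{\log x}\big).$$
In particular, a.s., $\sum_{n}f_\alpha(n)n^{-z}$ converges at every point of the line $\operatorname{Re}z=1-\alpha$.
\end{proposition}
\begin{proof}
Take $f=f_\alpha$. Lemma \ref{moment} with $a_n=1$ gives $\EE[M_g(N)^q]\leq KN^{q\sigma}$ for every $\sigma>1/2$ and every even $q$. As in the proof of Theorem \ref{transfer} i), it follows that $M_g(x)\ll x^\tau$ \textit{a.s.}, where we fix $\tau$ with $1/2<\tau<1-\alpha$. Also $|g(n)|\leq\prod_{p\mid n}2\leq n$. By \eqref{pnt} and partial summation, $M_m(x)\ll x^{1-\alpha}\exp(-c_1\sqrt{\log x})$ for some $c_1>0$. Thus, \textit{a.s.}, for $1\leq D\leq\sqrt x$,
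\begin{align*}
M_f(x)&=\sum_{n\leq D}g(n)M_m(x/n)+\sum_{k\leq x/D}m(k)\big(M_g(x/k)-M_g(D)\big)\\
&\ll D^2x^{1-\alpha}\exp\Big(-c_1\sqrt{\tfrac12\log x}\Big)+\sum_{k\leq x/D}k^{-\alpha}(x/k)^\tau\\
&\ll x^{1-\alpha}\Big(D^2\exp\Big(-c_1\sqrt{\tfrac12\log x}\Big)+D^{-(1-\alpha-\tau)}\Big).
\end{align*}
For large $x$, the choice $D=\exp(\frac14c_1\sqrt{\log x})$ proves the bound. The convergence follows by partial summation, since $\int_1^\infty\exp(-c\sqrt{\log u})\,du/u<\infty$.
\end{proof}

\end{document}
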